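\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathcal K}

\title{$\boldsymbol\beta$-adic Halton sequences: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns the uniform distribution of Halton sequences whose bases are Pisot roots of polynomials $X^d-b(X^{d-1}+\dots+1)$. The main theorem of Iac\`o's thesis, due to Hofer, Iac\`o and Tichy, is a criterion for this property and for the unique ergodicity of the underlying product of odometers. Its proof rests on the fact that these odometers have purely discrete spectrum. We obtain both conclusions without spectral theory, by following Halton's original idea with Kronecker's theorem in place of the Chinese remainder theorem.

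Section 1 gives the background, and Sections 2 and 3 contain the proof.

In Section 4 we show that our condition on the bases is also necessary, so the proof covers every choice of bases for which either conclusion is true. The thesis states its hypothesis in a multiplicative form and passes from it to an additive condition without argument. We justify this passage for large classes of bases, but not for all of them.
\end{abstract}

\section{Preliminary topics}

In this section we state the classical facts that are needed, introduce the numeration systems, and compare our statement with the earlier ones. We write $\N=\{0,1,2,\dots\}$, $\lambda_s$ for the Lebesgue measure on $[0,1]^s$, $\lambda=\lambda_1$, and $\|u\|$ for the distance from $u$ to the nearest integer.

\subsection{Uniform distribution and ergodic theory}

A sequence $(\mathbf x_n)$ in $[0,1[^s$ is \emph{uniformly distributed} (u.d.) if
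\[
\lim_{N\to\infty}\frac1N\sum_{n<N}f(\mathbf x_n)=\int f\,d\lambda_s
\]
for every continuous $f$ on $[0,1]^s$. A transformation is \emph{uniquely ergodic} if it has exactly one invariant Borel probability measure. We use two textbook results, see \cite[Theorem 6.19]{Walters} and \cite[Chapter III]{Cassels}.

\begin{theorem}\label{ue}
A continuous map $\tau$ of a compact metric space into itself is uniquely ergodic if and only if, for every continuous $f$, the averages $\frac1N\sum_{n<N}f\circ\tau^n$ converge uniformly to a constant. The constant is then the integral of $f$ with respect to the invariant measure.
\end{theorem}

\begin{theorem}[Kronecker's Theorem]\label{kron}
Let $\theta_1,\dots,\theta_r$ and $\alpha_1,\dots,\alpha_r$ be real numbers. Assume that $\sum a_j\theta_j\in\Z$ implies $\sum a_j\alpha_j\in\Z$, for all integers $a_1,\dots,a_r$. Then for every $\delta>0$ there is $t\in\N$ with $\|t\theta_j-\alpha_j\|<\delta$ for all $j$.
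\end{theorem}

\subsection{Systems of numeration}

Fix positive integers $b,d$ with $bd\ge2$, and define $(G_k)_{k\ge0}$ by
\begin{equation}\label{rec}
G_k=\begin{cases}
1+b(G_{k-1}+\dots+G_0)=(b+1)^k & \text{if } 0\le k<d,\\
b(G_{k-1}+\dots+G_{k-d}) & \text{if } k\ge d.
\end{cases}
\end{equation}
By Brauer \cite{Brauer}, the polynomial $P=X^d-b(X^{d-1}+\dots+1)$ is irreducible, it has one root $\beta>1$, and its other roots have modulus less than $1$. Thus
\begin{equation}\label{one}
b(\beta^{-1}+\dots+\beta^{-d})=1,
\end{equation}
and every sequence which eventually satisfies the recurrence has the form
\begin{equation}\label{asy}
c\beta^k+O(\rho^k)
\end{equation}
for some $0<\rho<1$. For the sequence $(G_k)$ we have $c>0$.

\begin{definition}
A word with digits in $\{0,\dots,b\}$ is \emph{admissible} if no $d$ consecutive digits are all equal to $b$. The compact space of infinite admissible words $x=x_0x_1\dots$ is denoted by $\K$. A \emph{cylinder of length $m$} is obtained by fixing $x_0,\dots,x_{m-1}$.
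\end{definition}

The greedy algorithm shows that $\varepsilon_0\dots\varepsilon_{k-1}\mapsto\sum\varepsilon_jG_j$ is a bijection from the admissible words of length $k$ onto the integers in $[0,G_k[$. Indeed, for $k<d$ this is the expansion in base $b+1$. For $k\ge d$, the highest digit smaller than $b$ has a position $j\in\{k-1,\dots,k-d\}$ and a value $e\in\{0,\dots,b-1\}$, and the digits below it form an arbitrary admissible word. By induction, the words with given $j$ and $e$ fill the interval
\begin{equation}\label{cut}
b(G_{k-1}+\dots+G_{j+1})+eG_j+[0,G_j[\,,
\end{equation}
and these $bd$ intervals partition $[0,G_k[$.

We identify each $n\in\N$ with its word of digits, so that $\N$ is dense in $\K$. The map $n\mapsto n+1$ extends to the \emph{odometer} $\tau\colon\K\to\K$ of Grabner, Liardet and Tichy \cite{GLT}. If $l$ is the largest index with $\sum_{j<l}x_jG_j=G_l-1$, then
\begin{equation}\label{odo}
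\tau x=0^l\,(x_l+1)\,x_{l+1}x_{l+2}\dots,
\end{equation}
and $\tau x=0^\infty$ if there are infinitely many such indices. Read from the top, the digits of $G_l-1$ repeat the word $b^{d-1}(b-1)$. So if $l\ge d$ is such an index, then $l-d$ is one too. Hence the first $m$ digits of $\tau x$ depend only on the first $m+d$ digits of $x$, and $\tau$ is continuous.

\begin{definition}
The \emph{Monna map} is the continuous function $\phi(x)=\sum_{j\ge0}x_j\beta^{-j-1}$ on $\K$. Given $s$ pairs $(b_i,d_i)$, with associated objects $P_i,\beta_i,\K_i,\tau_i,\phi_i$, the \emph{$\boldsymbol\beta$-adic Halton sequence} is $(\phi_1(n),\dots,\phi_s(n))_{n\in\N}$.
\end{definition}

\subsection{The criterion and its history}

Halton \cite{Halton} treated pairwise coprime integer bases, that is $d_1=\dots=d_s=1$. In dimension one, irrational bases were studied by Barat and Grabner \cite{BG}. Hofer, Iac\`o and Tichy \cite{HIT}, see \cite[Theorems 4.1.1 and 4.1.4]{Iaco}, state that $\tau_1\times\dots\times\tau_s$ is uniquely ergodic and that the Halton sequence is u.d.\ under the hypothesis
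\begin{equation}\tag{H}
\gcd(b_i,b_j)=1\quad\text{and}\quad\beta_i^k/\beta_j^l\notin\Q\qquad(i\ne j,\ k,l\ge1).
\end{equation}
They use the finiteness theorem of Frougny and Solomyak \cite{FS}, the theorems on purely discrete spectrum in \cite{Sol,GLT}, a computation of the eigenvalues, a spectral criterion for products, and an explicit formula for the invariant measure. The extensions in \cite{HZ,JLN} build on this approach. Drmota \cite{Drmota} obtained discrepancy bounds when the golden ratio is combined with integer bases. Thuswaldner \cite{Thus} did so for $b_1=\dots=b_s=1$, by means of tilings with Rauzy fractals.

We prove the criterion in the following sharp form.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[\rm(I)] If $\theta_i\in\Z[1/\beta_i]$ for $1\le i\le s$ and $\theta_1+\dots+\theta_s\in\Z$, then every $\theta_i$ is an integer.
\item[\rm(II)] The product $\tau_1\times\dots\times\tau_s$ is uniquely ergodic.
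\item[\rm(III)] The $\boldsymbol\beta$-adic Halton sequence is u.d.\ in $[0,1[^s$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{scope}
In \cite{HIT,Iaco} the hypothesis (H) serves only for the claim that the groups of eigenvalues intersect pairwise in $\{1\}$. The eigenvalues listed there generate $\{e^{2\pi\mathrm i\theta}:\theta\in\Z[1/\beta_i]\}$, so this claim is (I) for every pair of bases. No proof of it is given. Moreover, for $s\ge3$ pairwise trivial intersections do not in general make a product ergodic, as the rotations by $\sqrt2$, $\sqrt3$ and $\sqrt2+\sqrt3$ show. The spectral argument therefore needs exactly (I).

In Section \ref{bases} we deduce (I) from (H) in many cases, including all systems of order at most three and all multinacci systems. We do not prove this implication in general, and to that extent we do not recover the statement with the hypothesis (H) as printed.
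\end{remark}

\section{Ergodic properties of products of odometers}

The goal of this section is the implication (I)$\Rightarrow$(II). In an integer base $b$, adding a multiple of $b^m$ does not change the first $m$ digits. We show that in base $\beta$, adding $t$ rarely changes the first digits if sufficiently many of the numbers $tb\beta^{-k}$ are close to integers. Kronecker's Theorem then allows us to shift the $s$ coordinates independently.

We begin with a single odometer. The first lemma is a case of \cite[Theorem 5]{GLT}. Its proof is short because we need no formula for the measure.

\begin{lemma}\label{single}
The odometer $\tau$ has a unique invariant probability measure $\mu$.
\end{lemma}

\begin{proof}
Call $a+[0,G_j[$ a \emph{$j$-block} if $a+n$ and $n$ have the same first $j$ digits for all $n<G_j$. By \eqref{cut}, a $k$-block with $k\ge d$ splits into $j$-blocks, $b$ of them for each $j=k-1,\dots,k-d$.

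Let $Z$ be a cylinder of length $m$. For $j\ge m$, all $j$-blocks contain the same number $S_j$ of elements of $Z$. Hence $(S_j)$ eventually satisfies the recurrence, and $S_j/G_j$ has a limit by \eqref{asy}.

Fix $K\ge m$. Repeated splitting divides $[0,G_k[$, for any $k\ge K$, into $j$-blocks with $K\le j<K+d$. So every finite interval of $\N$ consists of such blocks and at most $2G_{K+d}$ further points. As $K$ can be taken arbitrarily large, $\frac1N\sum_{n<N}\mathbf 1_Z(\tau^nx)$ tends to $\lim S_j/G_j$ uniformly for $x\in\N$, and by continuity uniformly on $\K$. The functions $\mathbf 1_Z$ span a dense subspace of $C(\K)$, so Theorem \ref{ue} applies.
\end{proof}

In particular, for every continuous $f$ on $\K$,
\begin{equation}\label{mean}
\int f\,d\mu=\lim_{k\to\infty}\frac1{G_k}\sum_{n<G_k}f(n).
\end{equation}

Next we show that a run of zeros stops a carry. Properties of this kind appear in \cite{FS,GLT,CSY}. The last step of the proof is the normalization of \cite{Frougny}, and the device of carrying at most once at each position is borrowed from the theory of sandpiles \cite{IKP}.

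\begin{lemma}\label{carry}
Let the digits of $n\in\N$ vanish at the positions $m,\dots,m+d$, and let $k>m+d$. Then $n$ and $n+G_k$ have the same first $m$ digits.
\end{lemma}

\begin{proof}
By \eqref{rec}, $(b+1)G_j=G_{j+1}+bG_{j-d}$ for $j\ge d$. So if the digit at $j$ exceeds $b$, we may \emph{carry at $j$} without changing the number represented: we subtract $b+1$ at $j$, add $1$ at $j+1$, and add $b$ at $j-d$.

By admissibility there is $r$ with $k<r\le k+d$ at which the digit of $n$ is smaller than $b$. Add $1$ at position $k$. Then carry as long as possible, but only at positions $j$ with $m+d<j<r$, and at most once at each of them. At the end all digits lie in $\{0,\dots,b\}$:
\begin{itemize}
\item A position in this range which has not carried has a digit at most $b$, since the process has stopped.
\item A position which has carried has lost $b+1$ and gained at most $b+1$. This holds also for $k$, which receives nothing from $k+d\ge r$ and so gains at most $2$ in total.
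\item The position $r$ gains at most $1$. The positions $m+1,\dots,m+d$ start from $0$ and gain at most $b$. All other positions are unchanged.
\end{itemize}

As long as there are $d$ consecutive digits $b$, take the highest such run, replace it by zeros, and add $1$ to the next digit above, which is smaller than $b$. This preserves the number represented and lowers the sum of the digits. Hence it ends with the admissible word of $n+G_k$. The digit $0$ at position $m$ and the digits below it are never involved.
\end{proof}

The following lemma replaces divisibility by $b^K$. Producing bounded digits by rounding is a familiar idea in the coding of toral automorphisms, see \cite{Schmidt}.

\begin{lemma}\label{round}
Let $t\in\Z$ and $K\in\N$ satisfy
\begin{equation}\label{bohr}
\|tb\beta^{-k}\|<\frac1{bd+1}\qquad(1\le k\le K+d).
\end{equation}
Then $t$ is a finite sum $\sum_{k\ge K}c_kG_k$ with integers $|c_k|\le bd$.
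\end{lemma}

\begin{proof}
Put $u_k=tb\beta^{-k-1}$ for $k\ge0$. By \eqref{one},
\[
u_k=b(u_{k+1}+\dots+u_{k+d})\qquad\text{and}\qquad u_0+\dots+u_{d-1}=t.
\]
Let $y_k$ be an integer nearest to $u_k$, so that $y_k=0$ for large $k$, and set
\[
c_k=y_k-b(y_{k+1}+\dots+y_{k+d}).
\]
Comparing with the first identity gives $|c_k|\le(bd+1)/2\le bd$. For $k<K$ it gives $|c_k|<1$ by \eqref{bohr}, that is $c_k=0$. In the same way the second identity gives $y_0+\dots+y_{d-1}=t$. Finally, by \eqref{rec},
\[
\sum_{k\ge0}c_kG_k=\sum_{k\ge0}y_k\Big(G_k-b\sum_{\max(0,k-d)\le j<k}G_j\Big)=y_0+\dots+y_{d-1}=t.\qedhere
\]
\end{proof}

For a cylinder $Z$ and $t,h\in\N$ we put
\[
\Delta_Z(t-h)=\mu(\tau^{-t}Z\,\triangle\,\tau^{-h}Z).
\]
Since $\mu$ is invariant, the right-hand side depends only on $t-h$. The function $\Delta_Z$ on $\Z$ is even, and it is subadditive by the triangle inequality.

\begin{proposition}\label{period}
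For every cylinder $Z$ and every $\epsilon>0$ there is $K$ such that \eqref{bohr} implies $\Delta_Z(t)<\epsilon$.
\end{proposition}

\begin{proof}
Let $Z$ have length $m$ and let $k\ge m$. Among the positions $m,\dots,k-1$ choose $q=\lfloor(k-m)/(d+1)\rfloor$ disjoint windows of $d+1$ consecutive positions. By Lemma \ref{carry}, an integer in $Z\,\triangle\,\tau^{-G_k}Z$ has a non-zero digit in every window.

Choose an admissible word of length $N\ge k$ uniformly at random. Given the digits outside one window, there are at most $(b+1)^{d+1}$ ways to fill this window, and filling it with zeros is always one of them. So the probability that every window contains a non-zero digit is at most $\gamma^q$, where $\gamma=1-(b+1)^{-d-1}$. Letting $N\to\infty$, we get $\Delta_Z(G_k)\le\gamma^q$ from \eqref{mean}. Therefore $\sum_k\Delta_Z(G_k)<\infty$.

By Lemma \ref{round} and subadditivity, \eqref{bohr} implies
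\[
\Delta_Z(t)\le bd\sum_{k\ge K}\Delta_Z(G_k),
\]
which is smaller than $\epsilon$ if $K$ is large.
\end{proof}

\begin{theorem}\label{product}
If {\rm(I)} holds, then $\mu_1\times\dots\times\mu_s$ is the only invariant probability measure of $\tau_1\times\dots\times\tau_s$.
\end{theorem}

\begin{proof}
Let $\nu$ be an invariant probability measure. By Lemma \ref{single}, its marginals are $\mu_1,\dots,\mu_s$. Fix cylinders $Z_i\subset\K_i$, and for $h_1,\dots,h_s\in\N$ put
\[
A(h_1,\dots,h_s)=\nu(\tau_1^{-h_1}Z_1\times\dots\times\tau_s^{-h_s}Z_s).
\]
By invariance, $A(t,\dots,t)=A(0,\dots,0)$ for all $t\in\N$. Hence
\begin{equation}\label{shift}
|A(h_1,\dots,h_s)-A(0,\dots,0)|\le\sum_{i=1}^s\Delta_{Z_i}(t-h_i).
\end{equation}

Consider finitely many of the numbers $\theta_{ik}=b_i\beta_i^{-k}$. If an integer combination $\sum_{i,k}a_{ik}\theta_{ik}$ lies in $\Z$, then by (I) so does $\sum_ka_{ik}\theta_{ik}$ for each $i$, and therefore so does $\sum_{i,k}a_{ik}h_i\theta_{ik}$. Kronecker's Theorem thus provides $t$ for which all the $\|(t-h_i)\theta_{ik}\|$ are as small as we wish. By Proposition \ref{period}, the right-hand side of \eqref{shift} can be made arbitrarily small. So $A$ is constant.

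Averaging $A$ over $0\le h_1,\dots,h_s<N$, we obtain
\[
\nu(Z_1\times\dots\times Z_s)=\int\prod_{i=1}^s\Big(\frac1N\sum_{h<N}\mathbf 1_{Z_i}(\tau_i^hx^{(i)})\Big)\,d\nu(x^{(1)},\dots,x^{(s)}).
\]
By Lemma \ref{single}, the integrand tends uniformly to $\mu_1(Z_1)\cdots\mu_s(Z_s)$.
\end{proof}

\section{Uniform distribution of $\boldsymbol\beta$-adic Halton sequences}

In this section we pass to the unit cube. The Monna map is handled by a single observation: the reversal of an admissible word is admissible. This symmetry also underlies the one-dimensional results of \cite{BG}.

\begin{lemma}\label{monna}
We have $\phi(\N)\subset[0,1[$ and $\phi(\K)\subset[0,1]$, and $\phi$ transports $\mu$ to $\lambda$.
\end{lemma}

\begin{proof}
We have $\phi(0)=0$. For $n>0$, let $r-1<d$ be the first position with a digit smaller than $b$, and let $n'$ be obtained by deleting the first $r$ digits of $n$. By induction on the number of digits $\phi(n')<1$, so by \eqref{one}
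\[
\phi(n)\le b(\beta^{-1}+\dots+\beta^{-r})-\beta^{-r}+\beta^{-r}\phi(n')<1.
\]
By continuity, $0\le\phi\le1$ on $\K$.

For $n=\sum_{j<k}\varepsilon_jG_j<G_k$ let $R(n)=\sum_{j<k}\varepsilon_jG_{k-1-j}$. Since reversal preserves admissibility, $R$ permutes the integers in $[0,G_k[$. By \eqref{asy},
\[
|G_k\phi(n)-R(n)|\le b\sum_{j=1}^k|G_k\beta^{-j}-G_{k-j}|=O(k).
\]
As $k/G_k\to0$, formula \eqref{mean} gives, for every continuous $f$ on $[0,1]$,
\[
\int f\circ\phi\,d\mu=\lim_{k\to\infty}\frac1{G_k}\sum_{n<G_k}f\Big(\frac{R(n)}{G_k}\Big)=\int_0^1f(y)\,dy.\qedhere
\]
\end{proof}

\begin{theorem}\label{halton}
If {\rm(II)} holds, in particular if {\rm(I)} holds, then the $\boldsymbol\beta$-adic Halton sequence is u.d.\ in $[0,1[^s$.
\end{theorem}

\begin{proof}
The unique invariant measure is $\mu_1\times\dots\times\mu_s$. By Lemma \ref{monna}, the continuous map $\Phi=\phi_1\times\dots\times\phi_s$ transports it to $\lambda_s$. For continuous $f$ on $[0,1]^s$, apply Theorem \ref{ue} to $f\circ\Phi$ at the point $(0,\dots,0)$.
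\end{proof}

This completes the proof of the criterion. The same argument applies at every starting point, so we also recover \cite[Theorem 4.1.7]{Iaco}. Take $b=1$, $d=2$ and $\alpha=1/\beta$, and put $a_k=\phi(G_{k-1}-1)$ for $k\ge1$. The intervals $[a_k,a_k+\alpha^{k+1}[$ partition $[0,1[$, and the \emph{Kakutani--Fibonacci transformation} $T$ of \cite{CIV} translates the $k$-th of them onto $[\alpha^k,\alpha^k+\alpha^{k+1}[$. It preserves $\lambda$.

\begin{corollary}
Every orbit of $T$ is u.d., and $T$ is uniquely ergodic.
\end{corollary}

\begin{proof}
Let $\psi(y)$ be the greedy $\beta$-expansion of $y\in[0,1[$, that is, the unique $x\in\K$ with $\phi(x)=y$ which does not end in $1010\dots$. Let $y=a_k+\alpha^{k+1}z$ with $0\le z<1$, and let $w=\dots0101$ be the word of length $k-1$ representing $G_{k-1}-1$. Then
\[
\psi(y)=w\,00\,\psi(z)\qquad\text{and}\qquad\psi(Ty)=0^{k-1}10\,\psi(z).
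\]
So $\psi\circ T=\tau\circ\psi$ by \eqref{odo}, and $T^ny=\phi(\tau^n\psi(y))$ is u.d.\ by Lemmas \ref{single} and \ref{monna}. If $\nu$ is a $T$-invariant probability measure and $f$ is continuous on $[0,1]$, dominated convergence gives $\int f\,d\nu=\int\frac1N\sum_{n<N}f\circ T^n\,d\nu\to\int f\,d\lambda$.
\end{proof}

\section{The condition on the bases}\label{bases}

This last section is not needed for the results above. We first show that (I) cannot be weakened, which finishes the proof of Theorem \ref{main}. Then we compare (I) with (H).

\begin{theorem}\label{converse}
If the $\boldsymbol\beta$-adic Halton sequence is u.d., then {\rm(I)} holds.
\end{theorem}

\begin{proof}
If $x,x'\in\K$ first differ at position $j$ and $x_j<x'_j$, then $0\le\phi\le1$ gives
\[
\phi(x)\le\phi(x'_0\dots x'_j0^\infty)\le\phi(x').
\]
So only points of the countable set $\phi(\N)$ can have two preimages under $\phi$. Hence the points with two preimages under $\Phi$ lie in a $\lambda_s$-null set. Consequently, any measure $\nu$ which $\Phi$ transports to $\lambda_s$ satisfies $\nu(C)=\lambda_s(\Phi(C))$ for all compact $C$, and there is only one such measure. By Lemma \ref{monna} it is $\mu_1\times\dots\times\mu_s$. Our assumption and compactness now show that $\frac1N\sum_{n<N}\delta_{(n,\dots,n)}$ converges weakly to this product measure.

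By \eqref{asy}, $\beta^{-l}G_k-G_{k-l}=O(\rho^k)$ for fixed $l$. Thus $\sum_k\|\theta G_k\|<\infty$ for every $\theta\in\Z[1/\beta]$, and
\[
g(x)=\prod_{k\ge0}e^{2\pi\mathrm i\,x_k\theta G_k}
\]
is continuous on $\K$. We have $g(n)=e^{2\pi\mathrm i n\theta}$, and therefore $g\circ\tau=e^{2\pi\mathrm i\theta}g$. It follows that $\int g\,d\mu=0$ unless $\theta\in\Z$.

Let $\theta_i\in\Z[1/\beta_i]$ have an integer sum, and let $g_i$ be the corresponding functions. Then $\prod_ig_i(n)=1$ for all $n$. Hence $\prod_i\int g_i\,d\mu_i=1$, and every $\theta_i$ is an integer.
\end{proof}

Although (I) involves all the bases at once, it follows from a condition on pairs. We write $F_i=\Q(\beta_i)$.

\begin{lemma}\label{trace}
If $\gcd(b_i,b_j)=1$ and $[F_iF_j:\Q]=d_id_j$ for all $i\ne j$, then {\rm(I)} holds.
\end{lemma}

\begin{proof}
Let $\theta_j\in\Z[1/\beta_j]$ have an integer sum, and let $F=F_1\cdots F_s$. For $j\ne i$ the polynomial $P_j$ is irreducible over $F_i$, so
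\[
\operatorname{Tr}_{F/F_i}(\theta_j)=[F:F_iF_j]\operatorname{Tr}_{F_j/\Q}(\theta_j)\in\Q.
\]
Applying $\operatorname{Tr}_{F/F_i}$ to the sum gives $\theta_i\in\Q$. Since $b_i/\beta_i$ is an algebraic integer, the denominator of $\theta_i$ divides a power of $b_i$. Rational numbers with pairwise coprime denominators and an integer sum are integers.
\end{proof}

In particular, Theorem \ref{main} contains the classical Halton sequences, which (H) excludes.

\begin{proposition}\label{cases}
Assume {\rm(H)}. Suppose that every pair of distinct indices, taken in a suitable order $i,j$, satisfies one of the following conditions:
\begin{enumerate}
\item[\rm(a)] $\gcd(d_i,d_j)=1$;
\item[\rm(b)] $d_i,d_j\le3$;
\item[\rm(c)] $d_j\ge3$, and some prime $p\nmid d_j+1$ divides $b_i$ with an exponent coprime to $d_i$;
\item[\rm(d)] $b_i=b_j=1$.
\end{enumerate}
Then {\rm(I)} holds.
\end{proposition}

\begin{proof}
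By Lemma \ref{trace} it suffices to show $[F_iF_j:\Q]=d_id_j$, which is clear in case (a). Note that $\beta^d/b=1+\beta+\dots+\beta^{d-1}$ is an algebraic integer of norm $\pm1$, hence a unit.

(b) By (a) we may assume $d_i=d_j=d\in\{2,3\}$. If $P_j$ is reducible over $F_i$, it has a root there, and then $F_i=F_j$. For $d=3$ this uses that $P$ has only one real root, its discriminant being $-b^2(3b^2+14b+27)$. The common field is real quadratic or cubic with one real embedding, so its unit group has rank one. The units $\beta_i^d/b_i$ and $\beta_j^d/b_j$ exceed $1$, so a positive power of one equals a positive power of the other. This contradicts (H).

(c) Write $b=b_j$, $d=d_j$ and
\[
Q=(X-1)P_j=X^{d+1}-(b+1)X^d+b,\qquad Q'=X^{d-1}\big((d+1)X-d(b+1)\big).
\]
Since $p\nmid b(d+1)$, the greatest common divisor of $Q$ and $Q'$ modulo $p$ has degree at most one. As $d\ge3$, the polynomial $P_j$ has a simple irreducible factor modulo $p$. By Hensel's lemma, $F_j$ has a valuation $v$ with values in $\Z$ and $v(p)=1$. If $c$ is the constant term of a monic factor of $P_i$ over $F_j$, of degree $r$, then $c^{d_i}/b_i^r$ is a unit. So $d_iv(c)=rv(b_i)$, and $d_i$ divides $r$. Thus $P_i$ is irreducible over $F_j$.

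(d) By (H) we may assume $d_i>d_j$. The Galois group of $X^d-X^{d-1}-\dots-1$ is the full symmetric group. This is due to Martin \cite{Martin} for $d$ even or prime, and to Garmi's preprint \cite{Garmi} for all $d\ge8$. The Galois group of $P_iP_j$ therefore has the permutation character $1+\chi$ on the roots of $P_i$, where $\chi$ is irreducible of degree $d_i-1$. On the roots of $P_j$ it is transitive, with character $1+\chi'$, where $\chi'$ has smaller degree than $\chi$. The scalar product of the two characters is $1$. So the group is transitive on the $d_id_j$ pairs of roots, as required.
\end{proof}

We leave open whether (H) implies (I) in the remaining cases. They all involve a pair with $\gcd(d_i,d_j)>1$ and $\max(d_i,d_j)\ge4$. For instance, one would have to exclude that the parameters $(1,d)$ and $(c^d,d)$, with $c\ge2$, satisfy (H) and give the same field. By Theorem \ref{main}, every proof of the criterion under the hypothesis (H) must settle this algebraic question, and an affirmative answer would complete the present proof with no further change.

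\end{document}
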